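\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\f}{\mathbf f}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\rd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Navier-Stokes system with no inertial manifold]{An autonomous Navier-Stokes system with a small smoothing linear term and no inertial manifold}
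\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Navier-Stokes equations on the periodic square, driven by a steady force close to a Kolmogorov force and perturbed by a time-independent linear integral operator with entire kernel. We show that, at small viscosity, this operator can be chosen with small norm so that the global attractor contains a curve whose tangent vector decays faster than any exponential. The attractor has finite fractal dimension, but it lies in no finite-dimensional Lipschitz manifold. Hence there is no inertial manifold, no bi-Lipschitz Ma\~n\'e projection, and no Lipschitz rule that recovers the state from finitely many simultaneous linear measurements. The viscous term and the quadratic nonlinearity are exactly those of the Navier-Stokes equations. The question for the unperturbed equations remains open.
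\end{abstract}

\maketitle

\section{Introduction}

A dissipative system is usually observed only at its coarse scales, and one would like to know how much of the unobserved state these observations contain. For the two-dimensional Navier-Stokes equations there is a good answer when the whole history of the coarse scales is available. Finitely many modes are determining \cite{FP}, and a nudging algorithm recovers the solution from them \cite{AOT}. Biswas, Foias, Mondaini and Titi \cite{BFMT} showed that the resulting \emph{determining map} is Lipschitz, and used this to downscale statistical solutions. They present that map as a replacement for an \emph{inertial manifold} \cite{FST}, which would give the fine scales as a Lipschitz function of the coarse scales at the same instant. Whether such a manifold exists is a central open question in the long-time theory of these equations; see the survey \cite{Z}.

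On the sphere, inertial manifolds were recently constructed by Ingimarson, Kukavica and Xu \cite{IKX}. On the torus, an earlier proposed proof turned out to be incorrect \cite{KZ2}. In the negative direction, Mallet-Paret, Sell and Shao \cite{MSS} and Romanov \cite{R2} obtained obstructions for other equations by comparing the spectra of different steady states. The strongest kind of counterexample is one in which the attractor itself admits no Lipschitz reduction, in the sense of \cite{R1}. Such examples were found by Eden, Kalantarov and Zelik \cite{EKZ} for abstract parabolic equations, and by Kostianko and Zelik \cite{KZ1} for reaction-diffusion-advection systems. In both works the nonlinearity is built for the purpose. For passive scalars, Rowan \cite{Ro} produced superexponential decay with a prescribed time-dependent velocity, which in two dimensions is only bounded.

The purpose of this paper is to give a counterexample of the strongest kind in which the nonlinearity is that of Navier-Stokes and nothing depends explicitly on time. We study
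\begin{equation}\label{eq0}
\frac{\partial\bu}{\partial t}-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p+\mK\bu=\f,\qquad\nabla\cdot\bu=0,
\end{equation}
on the periodic square. The force is a trigonometric polynomial close to $\nu(4\cos2y,0)$, so that the laminar flow has size one. The operator $\mK$ is linear and has an entire kernel. Theorem \ref{main} states that, for each $\eps>0$ and all small $\nu$, one can choose $\|\mK\|\le\eps$ so that the global attractor contains a curve of trajectories $\bu_\varsigma(t)$ with
\[
\lim_{t\to\infty}\frac1t\log\big\|\partial_\varsigma\bu_\varsigma(t)|_{\varsigma=0}\big\|_{L^2}=-\infty,
\]
the tangent vector being nonzero at all times. This excludes inertial manifolds of every dimension, whether or not they are normally hyperbolic, and also for every preparation that leaves the equation unchanged near the attractor. In particular, no existence proof on the torus can be stable under smoothing linear perturbations, even if it uses the exact form of the nonlinearity, the autonomy of the system and the analyticity of its solutions.

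The result has three limitations. We do not settle the case $\mK=0$. The operator $\mK$ is small compared with the advective rate, but not compared with $\nu$. Finally, the mean velocity is part of the unknown, as in the damped and driven equations, and the proof relies on it.

The proof has three parts. First, a finite matrix produces a heteroclinic cycle between two shear flows, one much stronger than the other. Second, the linearizations at these two flows order their high eigenvalues differently. An index count then gives, in each high streamwise wavenumber, a linearized solution whose decay rate increases along one connection. Third, we join these solutions one after another by arbitrarily small changes of $\mK$. The idea of raising the decay rate through alternating transfers between modes comes from \cite{EKZ,KZ1}; see also \cite{Ro}. The gluing is a version of Lin's method \cite{L}, and the returns to the steady states use Shilnikov's saddle-focus mechanism \cite{S}. Since the coefficients cannot be switched on and off in time, we localize the effect of $\mK$ by passing signals through high shear modes, on which the mean velocity acts by multiplication.

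\section{Preliminaries}\label{sec2}

This section fixes the functional setting, describes the linearization at a shear flow, and recalls two facts on linear parabolic equations.

\subsection{The equations and their functional setting}

Let $\T=\R/2\pi\mathbb Z$, with coordinates $(x,y)$ on $\T^2$. Let $H$ be the space of real divergence-free fields in $L^2(\T^2)^2$, constants included, and let $H^r$ be the corresponding Sobolev spaces. With $A=-\Delta$ and $B(\bu,\bv)$ the Leray projection of $(\bu\cdot\nabla)\bv$, we write \eqref{eq0} as
\begin{equation}\label{eq}
\frac{\rd\bu}{\rd t}+\nu A\bu+B(\bu,\bu)+\mK\bu=\f .
\end{equation}
Let $\Pi_k$ be the projection onto the Fourier modes $\pm k$, and $P_n$ the projection onto the modes with $|k|\le n$. For a linear operator $\mK$ on $H$, set
\[
\|\mK\|_*=\sum_{k,k'\in\mathbb Z^2}e^{|k|^2+|k'|^2}\|\Pi_k\mK\Pi_{k'}\| .
\]
If this is finite, $\mK$ has an entire kernel. We call $\mK$ a \emph{finite matrix} if the sum has finitely many nonzero terms. We call it \emph{admissible} if $\|\mK\|_*<\infty$ and
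\[
\nu\|\nabla\bu\|_{L^2}^2+(\mK\bu,\bu)\ge C^{-1}\|\bu\|_{H^1}^2\qquad\forall\,\bu\in H^1 .
\]
For admissible $\mK$ and smooth $\f$, the usual theory \cite{T} applies. Equation \eqref{eq} generates a semigroup $S(t)$, and $S(t):H\to H^r$ is smooth for $t>0$ and every $r$. The global attractor $\mA$ consists of the bounded complete trajectories. It is compact in every $H^r$ and has finite fractal dimension.

\subsection{Shear flows and their linearization}

Until Section \ref{sec5} we take $\nu=1$. A \emph{shear flow} is a field
\[
\bu=(s+U(y),\,c),\qquad s,c\in\R,\qquad U(y)=\re\sum_{m\ge1}U_me^{imy}.
\]
Then $A\bu+B(\bu,\bu)$ is a shear flow with zero mean and coefficients $(m^2+imc)U_m$.

We use two families of subspaces, called \emph{cells}. For an integer $K\ge1$, the cell $X_K$ consists of the fields with zero mean and vorticity $\re(\omega(y)e^{iKx})$, where $\omega\in L^2(\T;\mathbb C)$. For odd $m\ge3$, the cell $Y_m$ consists of the fields $(\re(\zeta e^{imy}),0)$, where $\zeta\in\mathbb C$. We regard cells as complex Hilbert spaces, with norm $\|\cdot\|$ given by the $L^2$ norm of the vorticity.

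At a shear flow, the operator $L(\bu)=A+B(\bu,\cdot)+B(\cdot,\bu)$ preserves every cell. On $Y_m$ it is multiplication by $m^2+imc$. On $X_K$ it is
\begin{equation}\label{LK}
L_K(\bu)\omega=-\omega''+K^2\omega+c\omega'+iK(s+U)\omega+iKU''(K^2-\partial_y^2)^{-1}\omega .
\end{equation}
A \emph{coupling} on a finite sum $Z$ of cells is a complex-linear finite matrix $\mC:Z\to Z$, extended by zero to the orthogonal complement of $Z$.

\subsection{Solutions with prescribed exponential rates}

Let $\bu(t)$ be a smooth bounded path of shear flows, involving finitely many coefficients $U_m$, that tends exponentially to limits $\bu(\pm\infty)$. On a finite sum $Z$ of cells, consider
\begin{equation}\label{lin}
\dot w+(L(\bu(t))+\mC)w=0 .
\end{equation}

\begin{defs}
A nonzero solution of \eqref{lin} on $\R$ has \textbf{type} $(\ell,\ell')$ if $e^{\ell t}w(t)\to0$ exponentially as $t\to-\infty$, and $e^{\ell't}w(t)\to0$ exponentially as $t\to+\infty$.
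\end{defs}

The type is preserved if $\ell$ is increased, if $\ell'$ is decreased, or if either is changed slightly. Let $h(t)=\ell$ for $t<0$ and $h(t)=\ell'$ for $t>0$. Define
\begin{equation}\label{D}
D=\frac{\rd}{\rd t}+L(\bu(t))+\mC-h(t):\ \mathcal X\to\mathcal Y,
\end{equation}
where $\mathcal Y=L^2(\R;Z)$ and $\mathcal X=\{v\in\mathcal Y:\dot v,Av\in\mathcal Y\}\subset C_0(\R;Z)$. Let $N(L,\ell)$ be the number of eigenvalues of $L$ with real part less than $\ell$, counted with algebraic multiplicity. We use the following standard facts.

\begin{enumerate}[(F1)]
\item Suppose that $\ell$ and $\ell'$ are not real parts of eigenvalues of $L(\bu(-\infty))+\mC$ and $L(\bu(+\infty))+\mC$, respectively. Then $D$ is Fredholm, with index
\[
N(L(\bu(-\infty))+\mC,\ell)-N(L(\bu(+\infty))+\mC,\ell').
\]
The nonzero elements of its kernel are the functions $e^{th(t)}w(t)$ with $w$ of type $(\ell,\ell')$. The orthogonal complement of its range consists of continuous solutions of the adjoint equation. See \cite[Chapter 7]{H} and \cite{LT}.
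\item A solution of \eqref{lin}, or of its adjoint, that vanishes at one time vanishes at all times \cite{BT}.
\end{enumerate}

\section{The Shear Dynamics}\label{sec3}

Here we construct the trajectories along which the linearized equation will be studied. They solve a finite system of ordinary differential equations, which we then embed in \eqref{eq}.

\subsection{A heteroclinic cycle}

Let $\mM$ be a finite set of even integers $m\ge4$. Consider, for $s,c\in\R$ and $q_m,\zeta\in\mathbb C$, the system
\begin{equation}\label{ode}
\begin{aligned}
\dot q_m&=-(m^2+imc)q_m+1,\qquad m\in\mM,\\
\dot s&=\tau\Big(-s+\re\sum\alpha_mq_m\Big),\\
\dot c&=\tau\Big(s-c+\re\sum\beta_mq_m\Big)+\eta\re\zeta,\\
\dot\zeta&=-(\rho+i\theta+ic)\zeta+\dot c .
\end{aligned}
\end{equation}
A \emph{simple level} of a heteroclinic orbit is a number that differs from $c(\pm\infty)$ and is taken by $c(t)$ exactly once, with $\dot c\ne0$ at that time. Numbers close to a simple level are also simple levels.

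\begin{prop}\label{base}
Let $10\le\bar c_+<\bar c_-$. There are $\mM$, $\tau,\rho>0$ and $\theta\in\R$ such that, for every small $\eta>0$ and suitable $\alpha_m,\beta_m\in\mathbb C$, the following holds. System \eqref{ode} has hyperbolic equilibria $p_0,p_+,p_-$, at which $\zeta=0$ and $c$ is within distance one of $0,\bar c_+,\bar c_-$, respectively. It has orbits $\Gamma_\pm$ from $p_\pm$ to $p_\mp$. Moreover, there is a family $\mG$ of orbits, each going from $p_0$ to $p_+$ or $p_-$ and passing at time zero through a fixed compact arc $\Sigma\subset W^u(p_0)$, such that:
\begin{enumerate}[(i)]
\item some orbit $\gamma_1\in\mG$ ends at $p_+$;
\item $\Gamma_+$, $\Gamma_-$ and all orbits of $\mG$ have simple levels;
\item if $\gamma\in\mG$ ends at $p_\pm$, there are $\gamma^k\in\mG$ ending at $p_\mp$, and times $T_k\to\infty$, with
\begin{equation}\label{shadow}
\sup_{t\le2T_k/3}|\gamma^k(t)-\gamma(t)|+\sup_{t\ge T_k/3}|\gamma^k(t)-\Gamma_\pm(t-T_k)|\to0 .
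\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a planar model.} Let $\Phi$ be a smooth function with exactly four critical points, all nondegenerate: minima at $0$ and in $(\bar c_+,\bar c_-)$, and maxima of equal height at $\bar c_\pm$. Choose a smooth $g>0$ on $(0,\bar c_+)$, equal to $c$ near $0$ and to $(2\Phi(\bar c_+)-2\Phi)^{1/2}$ near $\bar c_+$. Put $r=-(\Phi'+gg')/g$ on this interval. Extend $r$ by zero to the right and smoothly to the left, and consider
\begin{equation}\label{lien}
\ddot c+r(c)\dot c+\Phi'(c)=e_1+e_2\dot c .
\end{equation}
For $e=(e_1,e_2)=0$, the origin is an unstable node, with eigenvalues $1$ and $\Phi''(0)$. The curve $\dot c=g(c)$ joins it to the saddle $\bar c_+$. Since $r=0$ on $[\bar c_+,\bar c_-]$, the two saddles are joined in both directions. Along all three orbits $c$ is strictly monotone.

The Melnikov functions of the two saddle connections are
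\[
\pm(\bar c_--\bar c_+)e_1+e_2\int\dot c^2\,\rd t .
\]
They are linearly independent. So the whole configuration survives any $C^1$-small perturbation of the family \eqref{lien}, after a small adjustment of $e$.

Let $P'=r-e_2-1$ and $s=\dot c+P(c)$. Then \eqref{lien} becomes
\begin{equation}\label{planar}
\dot s=-s+G_1(c),\qquad\dot c=s-c+G_2(c),
\end{equation}
where $G_1=P-\Phi'+e_1$ and $G_2=c-P$ are affine in $e$.

\emph{Step 2: the variables $q_m$.} The functions $\re\sum\alpha_m(m^2+imc)^{-1}$, with finitely many even $m\ge4$, are dense in $C^2(I)$ for each compact interval $I$. Indeed, if a real functional annihilates them, its Cauchy transform is analytic near infinity and vanishes at all the points $im$. Hence all its moments vanish.

Approximate $G_1$ and $G_2$ by such functions, with coefficients $\alpha_m$ and $\beta_m$ affine in $e$, and consider the first three equations in \eqref{ode} with $\eta=0$. By Fenichel's theorem \cite{F}, for small $\tau$ there is a normally attracting, locally invariant surface close to $\{q_m=(m^2+imc)^{-1}\}$. On it, the vector field divided by $\tau$ is $C^1$-close to \eqref{planar}, jointly in the state and in $e$.

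After adjusting $e$, we obtain the equilibria and the orbits $\gamma_1,\Gamma_\pm$. The unstable manifolds of $p_\pm$ are curves, and $W^u(p_0)$ is a surface that meets $W^s(p_+)$ transversally along $\gamma_1$. The parameter $e$ unfolds the two saddle connections transversally. The number $\bar c_+/2$ is a simple level of $\gamma_1$. The number $(\bar c_++\bar c_-)/2$ is a simple level of $\Gamma_\pm$, and $c>\bar c_+-1$ along $\Gamma_\pm$.

\emph{Step 3: the variable $\zeta$.} Choose $\rho$ so that $10\rho<|\re\lambda|$ for all eigenvalues $\lambda$ at the three equilibria of Step 2. For $\eta=0$, each of the three orbits lifts uniquely to a bounded orbit of \eqref{ode}. For small $\eta$ the configuration persists, after another adjustment of $e$. If $\theta\neq-c$ at $p_\pm$, these equilibria are saddle-foci, and their leading stable eigenvalues are close to $-\rho\pm i(\theta+c)$.

Let $p$ be one of them, let $\mathsf D$ be the Jacobian there, and let $-\rho_p$ be the real part of the leading pair. An orbit in $W^s(p)$ satisfies
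\begin{equation}\label{aa}
\gamma(t)=p+e^{t\mathsf D}\mathbf a+o(e^{-\rho_pt}),\qquad t\to\infty,
\end{equation}
with $\mathbf a$ in the leading plane of $\mathsf D$. Let $\Gamma$ be the connection from $p$ to the other saddle $p'$, and let $\psi$ be the solution of the adjoint variational equation along $\Gamma$ that is normal to $W^s(p')$, with $|\psi(0)|=1$. Then
\begin{equation}\label{bb}
\psi(t)=e^{-t\mathsf D^T}\mathbf b+o(e^{\rho_pt}),\qquad t\to-\infty,
\end{equation}
with $\mathbf b$ in the leading plane of $\mathsf D^T$. By variation of constants, $\mathbf a$ and $\mathbf b$ depend continuously on the orbit and the parameters. We claim that, for suitable $\theta$ and all small $\eta>0$, we have $\mathbf a\ne0$ for $\gamma_1,\Gamma_+,\Gamma_-$ and $\mathbf b\ne0$ for $\Gamma_+,\Gamma_-$.

Write $\Theta(t)=\int_0^tc$. At $\eta=0$, solving the last equation in \eqref{ode} shows that $\mathbf a\ne0$ exactly when
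\begin{equation}\label{m1}
\int_\R e^{(\rho+i\theta)t+i\Theta(t)}\dot c(t)\,\rd t\ne0 .
\end{equation}
To treat $\mathbf b$, use $\xi=\eta\zeta$ in place of $\zeta$. For $\eta\ne0$ this is a linear change of variables, so it does not affect whether $\mathbf b$ vanishes. The new system is also smooth at $\eta=0$. There it contains the equation $\dot\xi=-(\rho+i\theta+ic)\xi$, the term $\re\xi$ appears in $\dot c$, and $\xi=0$ along $\Gamma$. Solving the adjoint equation for the $\xi$ component shows that $\mathbf b\ne0$ exactly when
\begin{equation}\label{m2}
\int_\R e^{-(\rho+i\theta)t-i\Theta(t)}\psi_c(t)\,\rd t\ne0 .
\end{equation}
Here $\psi_c$ is the $c$ component of the bounded adjoint solution for the system of Step 2. It is not identically zero. Otherwise the $s$ component, and then the $q_m$ components, would be bounded solutions of homogeneous expanding equations, and would vanish too.

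As functions of $\theta$, the integrals \eqref{m1} and \eqref{m2} are Fourier transforms of nonzero, exponentially decaying functions. They are therefore nonzero outside a discrete set. The claim follows by continuity in $\eta$.

\emph{Step 4: the family $\mG$.} Let $\Sigma\subset W^u(p_0)$ be a short arc that crosses $W^s(p_+)$ transversally at $\gamma_1(0)$. Let $\mG$ consist of the orbits $\gamma$ with $\gamma(0)\in\Sigma$ that have the following properties:
\begin{itemize}
\item $\gamma$ ends at $p_+$ or $p_-$, with $\mathbf a\ne0$, and has $\bar c_+/2$ as a simple level;
\item $\gamma(0)$ is an endpoint of an open subarc of $\Sigma$ whose orbits follow $\gamma$ into a small neighborhood of its limit $p_\pm$, and then leave along $\Gamma_\pm$.
\end{itemize}
Then (i) and (ii) hold.

Let $\gamma\in\mG$, and parametrize its subarc by $\varsigma>0$, with $\varsigma=0$ at $\gamma(0)$. Lemma \ref{shil} in the Appendix shows that the signed distance $d(\varsigma)$ from the corresponding orbit to $W^s(p_\mp)$, measured near $\Gamma_\pm(0)$, is continuous and takes both signs in every interval $(0,\varsigma_1)$. Choose the sign so that $d>0$ on the side from which orbits leave $p_\mp$ along $\Gamma_\mp$. Take endpoints $\varsigma_k\to0$ of components of $\{d>0\}$, with $\varsigma_k>0$.

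The corresponding orbits $\gamma^k$ end at $p_\mp$, and they satisfy \eqref{shadow} by \eqref{sh}. For large $k$ they have $\mathbf a\ne0$, because $\Gamma_\pm$ does. They have $\bar c_+/2$ as a simple level, because $\gamma$ does and $\Gamma_\pm$ stays away from that level. Thus $\gamma^k\in\mG$.
\end{proof}

\subsection{Embedding in the equation}\label{embed}

Given $\sigma>0$ and $R\ge1$, let
\begin{equation}\label{force}
\f=R\,(F(y),0),\qquad F(y)=4\cos2y+\sigma\sum_{m\in\mM}\cos my .
\end{equation}
Let $\mK_0$ be the finite matrix that depends only on the coordinates $s$, $c$, $U_1$ and $U_m$, $m\in\mM$, and whose only nonzero components are
\begin{align*}
(\mK_0\bu)_s&=\tau\Big(s-\frac1{\sigma R}\re\sum\alpha_mU_m\Big),\\
(\mK_0\bu)_c&=\tau\Big(c-s-\frac1{\sigma R}\re\sum\beta_mU_m\Big)-\sqrt\eta\,\re U_1,\\
(\mK_0\bu)_{U_1}&=(\rho-1+i\theta)U_1+\sqrt\eta\,(\mK_0\bu)_c .
\end{align*}
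The norm of $\mK_0$ is bounded independently of $R$. On the coordinates $(s,c,U_1)$, the quadratic form of $A+\mK_0$ is a multiple of $\tau(s^2-sc+c^2)+\frac12\rho|U_1|^2$, up to $O(\sqrt\eta)$. The remaining entries of $\mK_0$ are $O(1/R)$. We fix $\eta$ so small that $\mK_0$ is admissible for large $R$.

Given a bounded complete orbit of \eqref{ode}, put $U_1=\sqrt\eta\,\zeta$ and $U_m=\sigma Rq_m$ for $m\in\mM$. Let $U_2$ be the bounded solution of
\[
\dot U_2=-(4+2ic)U_2+4R,
\]
and set all other coefficients equal to zero. The resulting shear flow solves \eqref{eq} with $\mK=\mK_0+\mC$, for \emph{every} coupling $\mC$, since it is orthogonal to all cells. Since $\mK_0$ vanishes on the cells, the linearization of \eqref{eq} on them is \eqref{lin}. We identify orbits of \eqref{ode} with these solutions. As the equation for $U_2$ is uniformly stable, \eqref{shadow} remains valid.

Let $\bu_0,\bu_+,\bu_-$ be the steady states corresponding to $p_0,p_+,p_-$, and let $c_0,c_+,c_-$ be their values of $c$. Their profiles are
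\begin{equation}\label{prof}
U=R_jV_j,\qquad R_j=\frac{2R}{|2+ic_j|},\qquad j\in\{0,+,-\}.
\end{equation}
The functions $V_j$ do not depend on $R$. After a translation in $y$, they tend to $\cos2y$ as $\sigma\to0$, uniformly on $\{|\im y|\le1\}$.

\section{The Linearized Flow}\label{sec4}

We first produce linearized solutions along $\gamma_1$ and $\Gamma_\pm$ whose types form an unbounded chain. We then show how two consecutive members of the chain can be joined. The phrase ``for small $\sigma$ and large $R$'' allows the thresholds to depend on the system \eqref{ode}.

\subsection{Eigenvalues at the steady states}

The first lemma is the classical instability of Kolmogorov flow \cite{MS}. We include the proof in the form we need.

\begin{lem}\label{unst}
There is an absolute constant $\kappa_0>0$ such that, for small $\sigma$ and large $R$, the operator $L_1(\bu_0)$ has an eigenvalue with real part less than $-\kappa_0R$.
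\end{lem}

\begin{proof}
Let $E=i\cos2y\,(1-4(1-\partial_y^2)^{-1})$ and $d_j=1-4/(1+4j^2)$. Thus $d_0=-3$ and $d_j>0$ otherwise. The function $\sum i^jd_j^{-1}b_je^{2ijy}$ is an eigenfunction of $E$, with eigenvalue $-z$, if $b_j$ decays and $2zb_j/d_j=b_{j+1}-b_{j-1}$.

For $z>0$, define continued fractions by $r_j=1/(2z/d_j+r_{j+1})$, $j\ge1$. They are positive and continuous in $z$, and $r_j\to\sqrt{1+z^2}-z<1$ as $j\to\infty$. The choice $b_0=1$, $b_j=-r_jb_{j-1}$, $b_{-j}=r_jb_{1-j}$ solves the recurrence for $j\ne0$. It solves it for $j=0$ when $r_1(z)=z/3$. Since
\[
\Big(\frac{2z}{d_1}+\frac{d_2}{2z}\Big)^{-1}\le r_1(z)\le\frac{d_1}{2z},
\]
this equation has a root $z_0>0$.

Now write $R_0^{-1}L_1(\bu_0)=T+Q$, where $Q=iV_0''(1-\partial_y^2)^{-1}$ and $T$ is maximal accretive. As $\sigma\to0$ and $R\to\infty$, the compact operator $Q$ converges in norm. Also $(T+z)^{-1}\to(i\cos2y+z)^{-1}$ strongly, locally uniformly in $\re z>0$. So the analytic family of compact operators $(T+z)^{-1}Q$ converges in norm. By Rouch\'e's theorem for such families, $T+Q$ has an eigenvalue tending to $-z_0$. Since $R_0\ge R/2$, we may take $\kappa_0=z_0/4$.
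\end{proof}

The next lemma says that a strong shear leaves fewer eigenvalues near the bottom of a cell than a weak one.

\begin{lem}\label{count}
There are absolute constants $C_1\ge1$ and $b_0\in(0,1/4]$ with the following property. Let $0<b\le b_0$. For small $\sigma$ and large $R$, and for all $K\ge b^{-1/2}$,
\begin{align}
N\big(L_K(\bu_-),\,K^2+C_1KR_-\big)&\ge C_1^{-1}\sqrt{KR_-},\label{low}\\
N\big(L_K(\bu_+),\,K^2+2bKR_+\big)&\le C_1\big(1+b\sqrt{KR_+}\big).\label{up}
\end{align}
\end{lem}

\begin{proof}
In this proof, $C,C',C''$ are absolute constants. We drop the term $iKs$, which does not affect real parts.

To prove \eqref{low}, write $L_K(\bu_-)-K^2=H_0+W$, with $H_0=-\partial_y^2+c_-\partial_y$. Since $K\ge2$, we have $\|W\|\le3KR_-$. Let $t=\eta_0/(KR_-)$, where $\eta_0$ is a small absolute constant. By Poisson summation,
\[
\operatorname{tr}e^{-tH_0}=\sum_le^{-tl^2-itc_-l}\ge\sqrt{\pi/t}\;e^{-c_-^2t/4}\ge\tfrac32t^{-1/2}
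\]
for large $R$. The trace norm of $e^{-t'H_0}$ is at most $Ct'^{-1/2}$ for $t'\le1$. In the $n$th term of the Dyson series, one of the $n+1$ time intervals has length at least $t/(n+1)$. Summing the series, we obtain, in trace norm,
\[
\|e^{-t(H_0+W)}-e^{-tH_0}\|_1\le C\eta_0t^{-1/2},\qquad\|e^{-t(H_0+W)/2}\|_1\le Ct^{-1/2}.
\]
Let $\lambda_j$ be the eigenvalues of $H_0+W$. Lidskii's theorem and Weyl's inequality \cite{Si} give
\[
\sum e^{-t\re\lambda_j}\ge t^{-1/2},\qquad\sum e^{-t\re\lambda_j/2}\le Ct^{-1/2}.
\]
By the second bound, if $C'$ is large, the eigenvalues with $\re\lambda_j\ge C'/t$ contribute at most $\frac12t^{-1/2}$ to the first sum. Each of the others contributes at most $e^{t\|W\|}\le2$. So there are at least $\frac14t^{-1/2}$ of them, which proves \eqref{low}.

To prove \eqref{up}, we use a complex deformation. Write $V=V_+$. Let $N$ be the left side of \eqref{up}, and let $\mathcal E$ be the corresponding sum of generalized eigenspaces. For $\omega\in\mathcal E$, both $\omega$ and $\chi=(K^2-\partial_y^2)^{-1}\omega$ are entire, since they solve linear differential equations with entire coefficients. Restrict them to the closed curve
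\[
\Xi(y)=y-i\vartheta V'(y),\qquad y\in\T,
\]
where $\vartheta>0$ is a small absolute constant. This carries $\mathcal E$ to an $N$-dimensional space, on which the same eigenvalues belong to the operator $\tilde L$ obtained from \eqref{LK} by replacing $\partial_y$ with $\Xi'^{-1}\partial_y$, and $V,V''$ with $V\circ\Xi,V''\circ\Xi$.

Integration by parts on the curve gives $\|\chi\|_{L^2}\le2K^{-2}\|\omega\|_{L^2}$. Taylor's formula gives $\re(iV\circ\Xi)\ge\frac12\vartheta V'^2$. Hence
\[
\re\langle(\tilde L-K^2)\omega,\omega\rangle\ge\frac12\|\omega'\|_{L^2}^2+\frac\vartheta2KR_+\|V'\omega\|_{L^2}^2-C\Big(1+c_+^2+\frac{R_+}K\Big)\|\omega\|_{L^2}^2 .
\]
For large $R$ and $K^2\ge1/b$, the last coefficient is at most $CbKR_+$. Sum this inequality over an orthonormal basis of the invariant space. The left side adds up to at most $2NbKR_+$. By Ky Fan's principle, the first $N$ eigenvalues of the nonnegative operator $-\partial_y^2+KR_+V'^2$ have mean at most $CbKR_+$. So at least $N/2$ of them are at most $C'bKR_+$.

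If $b_0$ and then $\sigma$ are small, the set $\{V'^2\le C'b\}$ lies in four intervals of length $C''\sqrt b$. Impose Neumann conditions at their endpoints. The complement contributes no eigenvalue below or at $C'bKR_+$, and each interval contributes at most $C(1+\sqrt b\sqrt{bKR_+})$. This proves \eqref{up}.
\end{proof}

\subsection{A chain of linearized solutions}

We reserve the cells $Y_m$ with $m\equiv3\pmod4$ for later use, and call them \emph{relays}.

\begin{prop}\label{chain}
Let $0<\kappa\le\kappa_0/4$. One can choose $\bar c_\pm$ so that the following holds for small $\sigma$ and large $R$. There are distinct cells $Z_1,Z_2,\dots$, different from $X_1$ and from the relays, and numbers $\ell_n>1$ with $\ell_n\to\infty$, such that:
\begin{enumerate}[(i)]
\item for a nonnegative self-adjoint coupling $\mC_1$ on $X_1$, of norm $2\kappa R$, equation \eqref{lin} along $\gamma_1$ has a solution in $X_1$ of type $(-1,\ell_1)$;
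\item with zero coupling, \eqref{lin} has a solution in $Z_n$ of type $(\ell_n,\ell_{n+1})$, along $\Gamma_+$ if $n$ is odd and along $\Gamma_-$ if $n$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=4C_1\delta$ and $b=\delta^{3/4}$, where $\delta>0$ is so small that
\[
12a\le b\le b_0,\qquad2C_1b<C_1^{-1}\sqrt{\delta/2}.
\]
Let $K_1=\lceil b^{-1/2}\rceil$ and $\bar c_-=\bar c_+/\delta$. Then $\delta/2\le R_-/R_+\le2\delta$. Set
\[
a_K=K^2+aKR_+,\qquad b_K=K^2+bKR_+ .
\]
By \eqref{prof}, we may choose $\bar c_+$ so large that $5R_+<\kappa R$ and $b_{K_1}\le\kappa R$ for large $R$.

Let $\mC_1$ be $2\kappa R$ times the projection onto the modes $e^{ily}$, $|l|\le l_0$, of $X_1$. As $l_0\to\infty$, the operator $L_1(\bu_0)+\mC_1$ tends to $L_1(\bu_0)+2\kappa R$ in the norm resolvent sense. By Lemma \ref{unst}, for large $l_0$ it has an eigenvalue with real part less than $-\kappa R<-1$. On the other hand, if $l_0^2\ge2\kappa R$, then \eqref{LK} gives
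\[
\re\langle(L_1(\bu_+)+\mC_1)\omega,\omega\rangle\ge(2\kappa R-5R_+)\|\omega\|_{L^2}^2 .
\]
So all eigenvalues at $\bu_+$ have real part greater than $\kappa R$. The index in (F1) is positive, and (i) holds with $\ell_1=b_{K_1}$.

Let $K\ge K_1$. For large $R$, the right side of \eqref{low} exceeds that of \eqref{up}. Also, $K^2+C_1KR_-<a_K$. So (F1) gives a solution in $X_K$, along $\Gamma_-$, of type $(a_K,b_K)$.

Let $K_j=K_1+5(j-1)$, and let $m_j$ be the largest integer congruent to $1$ modulo $4$ with $m_j^2<b_{K_j}$. Since $\sqrt{b_{K+5}}-\sqrt{b_K}\ge5$, the $m_j$ increase strictly. For large $R$ and all $K\ge K_1$,
\[
b_K-a_{K+5}\ge\tfrac12bKR_+-35K>8\sqrt{b_K}.
\]
Hence $a_{K_{j+1}}<m_j^2<b_{K_j}$. Solutions in $Y_{m_j}$ have modulus proportional to $e^{-m_j^2t}$, so along $\Gamma_+$ they have type $(b_{K_j},a_{K_{j+1}})$. It remains to set
\[
\ell_{2j-1}=b_{K_j},\quad\ell_{2j}=a_{K_{j+1}},\quad Z_{2j-1}=Y_{m_j},\quad Z_{2j}=X_{K_{j+1}}.\qedhere
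\]
\end{proof}

\subsection{Relays}

To join two solutions we must cancel finitely many obstructions, using only time-independent couplings. The next lemma shows that, once some relays are attached, such couplings are enough.

\begin{lem}\label{relay}
Let $D$ be the operator \eqref{D} on a finite sum $Z$ of cells, along an orbit with a simple level, and assume the hypothesis of (F1). Let $0\ne v\in\ker D$. Then there are a nonzero Fourier coefficient $\phi_0(t)$ of $v(t)$, and arbitrarily large integers $n_1<\dots<n_d$, congruent to $3$ modulo $4$, with the following property. Define $\zeta_j,\phi_j\in H^1(\R)$ by
\begin{equation}\label{rel}
\dot\zeta_j+(n_j^2+in_jc-h)\zeta_j=\phi_{j-1},\qquad\phi_j=in_j^3\big(\zeta_j-n_j^{-2}\phi_{j-1}\big).
\end{equation}
Then, for some finite-dimensional space $\mathcal F\subset Z$ of trigonometric polynomials, the map
\[
(\varphi,f_0,\dots,f_d)\mapsto D\varphi+\sum_{j=0}^d\phi_jf_j
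\]
from $\mathcal X\times\mathcal F^{d+1}$ to $\mathcal Y$ is onto.
\end{lem}

\begin{proof}
Let $t_*$ be the time at which $c$ takes a simple level. By (F2), $v(t_*)\ne0$. Choose a Fourier coefficient with $\phi_0(t_*)\ne0$. Suppose that $v^*$ is orthogonal to the range of $D$ and that
\begin{equation}\label{mom}
\int_\R c(t)^j\phi_0(t)\langle f,v^*(t)\rangle\,\rd t=0
\end{equation}
for all $j\ge0$ and all trigonometric polynomials $f\in Z$. Since $c$ is bounded, we may replace $c^j$ by any continuous function of $c$. Taking functions supported near the simple level, we find that $\phi_0\langle f,v^*\rangle=0$ near $t_*$. Thus $v^*(t_*)=0$, and $v^*=0$ by (F2).

The cokernel of $D$ has finite dimension. So the conditions \eqref{mom} with $j\le d$ and $f\in\mathcal F$ already force $v^*=0$, for some $d$ and $\mathcal F$. This remains true if each $c^j\phi_0$ is replaced by a sufficiently close function in $L^2(\R)$.

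It remains to show that $\phi_j$ can be made close to $c^j\phi_0$. For large $n$, let $\mathcal R_n=(\frac{\rd}{\rd t}+n^2+inc-h)^{-1}$. The operators $n^2\mathcal R_n$ are uniformly bounded on $L^2(\R)$. For $\phi\in H^1(\R)$,
\[
\mathcal R_n\phi-n^{-2}\phi=-n^{-2}\mathcal R_n(\dot\phi+inc\phi-h\phi).
\]
This identity shows first that $n^2\mathcal R_n\to I$ strongly, and then that
\[
in^3(\mathcal R_n\phi-n^{-2}\phi)\to c\phi\qquad\text{in }L^2(\R).
\]
We conclude by choosing $n_1,n_2,\dots,n_d$ large, one after another.
\end{proof}

\subsection{Gluing}

For $\lambda\in\R$, define
\[
|\!|\!|w|\!|\!|_\lambda=\sup_{t\le0}e^{-t}\|w(t)\|+\sup_{t\ge0}e^{\lambda t}\|w(t)\| .
\]

\begin{prop}\label{glue}
Let $\gamma\in\mG$ end at $p_\pm$. Let $\mC$ be a coupling on a finite sum $Z$ of cells, and let $w$ be a solution of \eqref{lin} in $Z$, along $\gamma$, of type $(-1,\ell)$. Let $Z'$ be a cell not contained in $Z$, and let $w'$ be a solution in $Z'$, along $\Gamma_\pm$ and with zero coupling, of type $(\ell,\ell')$. Put $\lambda=\min\{\ell,\ell'\}-1$.

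Given $\eps,t_1>0$, there are a sum $\hat Z$ of $Z$, $Z'$ and finitely many relays, a coupling $\hat\mC$ on $\hat Z$, an orbit $\hat\gamma\in\mG$ ending at $p_\mp$, and a solution $\hat w$ along $\hat\gamma$ with coupling $\hat\mC$, of type $(-1,\ell')$, such that
\[
\|\hat\mC-\mC\|_*+\sup_{t\le t_1}|\hat\gamma(t)-\gamma(t)|+|\!|\!|\hat w-w|\!|\!|_\lambda<\eps .
\]
\end{prop}

\begin{proof}
Choose $h_0<-1$, $h_1>\ell-\frac12$ and $h_2>\ell'$ so that $w$ has type $(h_0,h_1)$ and $w'$ has type $(h_1,h_2)$. We may assume that none of them is the real part of an eigenvalue of $L(\bu_j)+\mC$ on $Z\oplus Z'$, for $j\in\{0,+,-\}$. Consider \eqref{D} on $Z\oplus Z'$ in two cases: along $\gamma$ with rates $(h_0,h_1)$, and along $\Gamma_\pm$ with rates $(h_1,h_2)$. The solutions $w$ and $w'$ give kernel elements $v$ and $v'$, with values in $Z$ and in $Z'$, respectively.

\emph{Step 1: attaching relays.} Apply Lemma \ref{relay} to $v$ and to $v'$. We use two disjoint sets of new relays, all with $n_j^2>\max\{h_1,h_2\}+1$. Let $\hat Z$ be the sum of $Z\oplus Z'$ and these relays.

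In \eqref{rel}, each $\phi_{j-1}$ is a fixed linear combination of $\phi_0,\zeta_1,\dots,\zeta_{j-1}$. Identify the coordinate of $Y_{n_j}$ with $\epsilon^j\zeta_j$, where $\epsilon>0$. The equations \eqref{rel} are then realized by adding to $\mC$ a finite matrix of size $O(\epsilon)$. Call the resulting coupling $\tilde\mC$. The first set of relays receives its input from $Z$, the second from $Z'$, and neither acts on $Z\oplus Z'$.

Let $D_1,D_2$ be the two operators \eqref{D} on $\hat Z$, with coupling $\tilde\mC$. They are block triangular, with invertible relay blocks. The element $v$ extends to $v_1\in\ker D_1$, which vanishes in $Z'$ and in the second set of relays. Likewise $v'$ extends to $v_2\in\ker D_2$, which vanishes in $Z$ and in the first set. The relay components are $O(\epsilon)$ in $\mathcal X$. We fix $\epsilon$ so that $\|\tilde\mC-\mC\|_*$, and the contribution of the relay components of $v_1$ to the last norm in the statement, are each less than $\eps/4$.

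Each $\phi_j$ is a fixed linear function of the state. So the sums $\sum\phi_jf_j$ in Lemma \ref{relay} define two finite-dimensional spaces of couplings, with elements $\mQ_1$ and $\mQ_2$. By construction,
\begin{equation}\label{orth}
\mQ_1v_2=0,\qquad\mQ_2v_1=0 .
\end{equation}
By Lemma \ref{relay} and the triangular structure, each map
\begin{equation}\label{onto}
(\varphi,\mQ_i)\mapsto D_i\varphi+\mQ_iv_i,\qquad i=1,2,
\end{equation}
is onto $\mathcal Y$. It therefore has a bounded right inverse.

\emph{Step 2: the glued operator.} Take $\gamma^k$ and $T_k$ from Proposition \ref{base}. Let $h^k(t)$ equal $h_0$, $h_1$ and $h_2$ on $(-\infty,0)$, $(0,T_k)$ and $(T_k,\infty)$, respectively. Put
\[
D^k=\frac{\rd}{\rd t}+L(\gamma^k(t))+\tilde\mC-h^k(t),\qquad v^k=v_1+v_2(\cdot-T_k).
\]
By \eqref{shadow}, the coefficients of $D^k$ tend uniformly to those of $D_1$ on $t\le2T_k/3$, and to those of the translate of $D_2$ on $t\ge T_k/3$. They are uniformly bounded everywhere. Hence $D^kv^k\to0$ in $\mathcal Y$.

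For $\mQ=\mQ_1+\mQ_2$, define $M_k(\varphi,\mQ)=D^k\varphi+\mQ v^k$. By \eqref{orth},
\[
\mQ v^k=\mQ_1v_1+\mQ_2v_2(\cdot-T_k).
\]
We claim that $M_k$ has a right inverse bounded uniformly for large $k$. Given $\Psi\in\mathcal Y$, split it as $\Psi_1+\Psi_2$, with supports in $t\le T_k/2$ and $t\ge T_k/2$. Using \eqref{onto}, solve
\[
D_1\varphi_1+\mQ_1v_1=\Psi_1,\qquad D_2\varphi_2+\mQ_2v_2=\Psi_2(\cdot+T_k).
\]
Let $\chi_1$ equal one for $t\le T_k/2$ and zero for $t\ge2T_k/3$. Let $\chi_2$ equal one for $t\ge T_k/2$ and zero for $t\le T_k/3$. Choose them with derivatives $O(1/T_k)$, and set $\varphi=\chi_1\varphi_1+\chi_2\varphi_2(\cdot-T_k)$.

The error $M_k(\varphi,\mQ)-\Psi$ consists of terms containing $\dot\chi_i$, terms containing the differences of coefficients, and the tails $(1-\chi_1)\mQ_1v_1$ and $(1-\chi_2)\mQ_2v_2(\cdot-T_k)$. Each is $o(1)\|\Psi\|_{\mathcal Y}$, uniformly in $\Psi$. A Neumann series proves the claim.

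\emph{Step 3: the exact solution.} The equation $(D^k+\mQ)(v^k+\varphi)=0$ can be written as
\[
M_k(\varphi,\mQ)=-D^kv^k-\mQ\varphi .
\]
The first term on the right tends to zero, and the second is a bounded bilinear function of the unknowns. By the contraction principle, for large $k$ there is a solution $(\varphi^k,\mQ^k)$, and it tends to zero as $k\to\infty$. Set
\[
\hat\gamma=\gamma^k,\qquad\hat\mC=\tilde\mC+\mQ^k,\qquad\hat w(t)=e^{-\int_0^th^k}\big(v^k+\varphi^k\big)(t).
\]
Then $\hat w$ is a nonzero solution of \eqref{lin}, of type $(-1,\ell')$.

The function $v^k+\varphi^k-v_1$ is bounded, and tends to zero uniformly on $t\le T_k/2$. The weight $e^{-\int_0^th^k}$ is at most $e^t$ for $t\le0$, and at most $e^{-(\lambda+1/2)t}$ for $t\ge0$. It agrees with the weight used for $v_1$ when $t\le T_k$. Therefore $\hat w$ converges in $|\!|\!|\cdot|\!|\!|_\lambda$ to the solution that corresponds to $v_1$. Taking $k$ large completes the proof.
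\end{proof}

\section{Non-existence of Inertial Manifolds}\label{sec5}

We now return to general $\nu$ and state the main result. The consequences for finite-dimensional reduction follow in Subsection \ref{cons}.

\subsection{A tangent vector with superexponential decay}

\begin{thm}\label{main}
Let $\eps>0$. There are $\nu_0>0$ and a trigonometric polynomial $F$ with zero mean, satisfying $\|F-4\cos2y\|_{L^\infty}\le\eps$, such that the following holds for every $0<\nu\le\nu_0$.

There is an admissible operator $\mK$, with $\|\mK\|_{H\to H}\le\eps$, for which the global attractor of \eqref{eq} with $\f=\nu(F(y),0)$ contains a $C^1$ family of complete trajectories $\bu_\varsigma(t)$, $|\varsigma|<1$. The derivative $w=\partial_\varsigma\bu_\varsigma|_{\varsigma=0}$ is nonzero at all times and satisfies
\begin{equation}\label{super}
\lim_{t\to\infty}e^{\lambda t}\|w(t)\|_{H^1}=0\qquad\forall\,\lambda>0 .
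\end{equation}
Moreover, $\mK$ can be taken arbitrarily close, in the norm $\|\cdot\|_*$, to a fixed finite matrix.
\end{thm}

\begin{proof}
We first work with $\nu=1$. Let $\kappa=\min\{\kappa_0,\eps\}/4$. Choose $\bar c_\pm$ as in Proposition \ref{chain}, then the system \eqref{ode}, and then a small $\sigma$. This fixes $F$ in \eqref{force}. Let $R$ be any sufficiently large number. The operator $\mK_0+\mC_1$ is admissible.

Start with the orbit $\gamma_1$, the coupling $\mC_1$, and the solution $w_1$ of Proposition \ref{chain}(i). Apply Proposition \ref{glue} repeatedly, taking $Z'=Z_n$ at the $n$th step. This is allowed, because the cells used before that step are $X_1,Z_1,\dots,Z_{n-1}$ and relays. We obtain orbits $\gamma_n\in\mG$, couplings $\mC_n$ and solutions $w_n$ of type $(-1,\ell_n)$, with
\[
\|\mC_{n+1}-\mC_n\|_*+\sup_{t\le n}|\gamma_{n+1}(t)-\gamma_n(t)|+|\!|\!|w_{n+1}-w_n|\!|\!|_{\lambda_n}<\eps_n .
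\]
Here $\lambda_n=\min\{\ell_n,\ell_{n+1}\}-1\to\infty$, and the numbers $\eps_n>0$ are at our disposal.

Take $\sum\eps_n$ less than $\|w_1(0)\|$, and so small that $\mK=\mK_0+\lim\mC_n$ is admissible. The orbits $\gamma_n$ converge locally uniformly to a solution $\bu$ of \eqref{eq} through a point of $\Sigma$. It tends exponentially to $\bu_0$ as $t\to-\infty$. The $w_n$ converge to a solution $w$ of the linearization of \eqref{eq} along $\bu$, with $w(0)\ne0$. For each $\lambda$, the tail of the sequence $w_n$ is Cauchy in $|\!|\!|\cdot|\!|\!|_\lambda$. So $|\!|\!|w|\!|\!|_\lambda<\infty$ for every $\lambda$. This gives \eqref{super}, and also $\|w(t)\|\le Ce^t$ for $t\le0$. By backward uniqueness, $w$ never vanishes.

It remains to show that $w$ is tangent to the attractor. Choose $\mu\in(0,1)$ so that $-\mu$ is not the real part of an eigenvalue of the linearization at $\bu_0$ on the whole phase space. Consider the maximal regularity spaces of $H^1$-valued functions on $(-\infty,0]$, with weight $e^{-\mu t}$. The linearization along $\bu$ has an exponential dichotomy with this weight near $-\infty$ \cite[Chapter 7]{H}. So it is onto, and its kernel has finite dimension and contains $w$.

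The equation for a perturbation of $\bu$ is quadratic, and is smooth in these spaces. By the implicit function theorem, there is a $C^1$ curve of solutions $\bu_\varsigma$ on $(-\infty,0]$, with $\bu_0(\cdot)=\bu$ at $\varsigma=0$ and with derivative a nonzero multiple of $w$ there. These solutions are bounded in the past. Their forward continuations are therefore bounded complete trajectories, and lie in $\mA$.

Finally, let $\nu=1/R$ and replace $\bu(t)$ by $\nu\bu(\nu t)$. The viscosity becomes $\nu$, the force becomes $\nu(F,0)$, and $\mK$ becomes $\nu\mK$. The norm of $\nu\mK$ is at most $\nu(2\kappa R+C)$, where $C$ does not depend on $R$. This is at most $\eps$ for small $\nu$.
\end{proof}

\subsection{Consequences for finite-dimensional reduction}\label{cons}

By a finite-dimensional \emph{Lipschitz manifold} in $H^r$ we mean a set which, near each of its points, is the graph of a Lipschitz map from an open subset of a finite-dimensional subspace into a closed complement. An inertial manifold is such a set that is positively invariant, contains $\mA$, and attracts all solutions exponentially. The arguments below are the standard ones from \cite{R1,EKZ}, applied to a tangent vector.

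\begin{cor}\label{cor}
For the equation of Theorem \ref{main} and every $r\ge0$, the following hold.
\begin{enumerate}[(i)]
\item There are no bounded linear map $J:H^r\to\R^N$ and constant $C$ such that
\begin{equation}\label{mane}
\|\bu-\bv\|_{H^r}\le C|J(\bu-\bv)|
\end{equation}
for all sufficiently close $\bu,\bv\in\mA$. In particular, $\mA$ has no bi-Lipschitz Ma\~n\'e projection.
\item The attractor lies in no finite-dimensional Lipschitz manifold in $H^r$. In particular, there is no inertial manifold.
\item The inverse of $S(1)|_\mA$ is not Lipschitz in $H^r$. In particular, no bi-Lipschitz map, linear or not, conjugates the flow on $\mA$ to the flow of a Lipschitz ordinary differential equation on an invariant set.
\end{enumerate}
\end{cor}

\begin{proof}
By smoothing, the family $\bu_\varsigma(t)$ is differentiable in $\varsigma$ with values in $H^r$, and \eqref{super} holds in $H^r$.

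Suppose that \eqref{mane} holds. Differentiating along the family gives $\|w(t)\|_{H^r}\le C|Jw(t)|$ for all $t$. Since $J$ has finite rank, $\|J(I-P_n)\|\to0$. So $\|w(t)\|_{H^r}\le C'\|P_nw(t)\|_{L^2}$ for some $n$. As $\mA$ is bounded in $C^1$, the linearized equation gives
\[
\|P_n\dot w\|_{L^2}\le C_n\|w\|_{L^2}\le C''\|P_nw\|_{L^2}.
\]
Hence $\|P_nw(t)\|_{L^2}\ge e^{-C''t}\|P_nw(0)\|_{L^2}>0$ for $t\ge0$. This contradicts \eqref{super} and proves (i).

If $\mA$ lay in a Lipschitz manifold, it would be covered by finitely many of the local graphs. The direct sum of the corresponding projections would satisfy \eqref{mane} for close pairs. This proves (ii).

If the inverse of $S(1)|_\mA$ had Lipschitz constant $C$, we would have $\|w(n)\|_{H^r}\ge C^{-n}\|w(0)\|_{H^r}$, again contradicting \eqref{super}. The flow of a Lipschitz vector field is Lipschitz backward in time, so (iii) follows.
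\end{proof}

\begin{rmk}
With $r=1$ and $r=2$, part (i) covers the finite-rank interpolants of Types I and II in \cite{AOT,BFMT}, at every resolution. Applied to Dirac measures, it shows that the Kantorovich distance in $H^r$ between two distributions on $\mA$ is not bounded by any multiple of the distance between their coarse distributions at the same time. The Lipschitz bounds in \cite{BFMT} concern coarse \emph{trajectories}. For the system constructed here they have no counterpart for snapshots.
\end{rmk}

\begin{rmk}
The term $\mK$ plays two roles. Its finite part creates the cycle, and damps the cell $X_1$ so that the chain can start. Its small tail joins finitely many cells at each step and leaves all the others exactly invariant. A small change of the force that depends on $x$ would couple infinitely many cells at once, and the index count of Proposition \ref{chain} would no longer apply. This is the main obstacle to carrying the proof over to $\mK=0$.
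\end{rmk}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{lem}{0}

We prove the estimate for the passage near a saddle-focus that was used in Proposition \ref{base}. It is a form of the classical computations in \cite{S,L}.

Let $p$ be an equilibrium of a smooth vector field, with Jacobian $\mathsf D$. Suppose that $\mathsf D$ has a simple pair of eigenvalues $-\rho\pm i\varpi$, with $\rho,\varpi>0$, and one eigenvalue greater than $5\rho$. Suppose that all other eigenvalues have real part less than $-5\rho$. Let $\gamma$ be an orbit satisfying \eqref{aa}, with $\mathbf a\neq0$. Let $\Gamma$ go from $p$ to a hyperbolic equilibrium $p'$ with one unstable direction, and let $\psi$ satisfy \eqref{bb}, with $\mathbf b\ne0$.

Let $z_\varsigma$, $\varsigma\ge0$, be a continuous family of orbits with $z_0=\gamma$, which for $\varsigma>0$ follow $\gamma$ to a small neighborhood of $p$ and leave it along $\Gamma$. Let $T=T(\varsigma)$ be the time at which $z_\varsigma$ then crosses a fixed section through $\Gamma(0)$. This time is continuous for small $\varsigma>0$ and tends to infinity as $\varsigma\to0$. Let $d(\varsigma)$ be the signed distance from $z_\varsigma(T)$ to the piece of $W^s(p')$ through $\Gamma(0)$.

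\begin{lem}\label{shil}
There are $M\ne0$ and $\varphi_0\in\R$ such that, as $\varsigma\to0$,
\[
d(\varsigma)=Me^{-\rho T}\cos(\varpi T+\varphi_0)+o(e^{-\rho T}).
\]
\end{lem}

\begin{proof}
Fix $\rho'\in(0.9\rho,\rho)$. The standard estimates for orbits that pass near a hyperbolic equilibrium \cite{De} give, for $0\le t\le T$,
\begin{equation}\label{sh}
|z_\varsigma(t)-p|\le C\big(e^{-\rho't}+e^{-4\rho(T-t)}\big),\qquad|z_\varsigma(t)-\Gamma(t-T)|\le Ce^{-\rho't}.
\end{equation}
On $[0,T/2]$, the nonlinear part of the vector field is thus $O(e^{-2\rho't})$. Apply variation of constants to the stable components. In the leading plane, pass to the limit $\varsigma\to0$ by dominated convergence. The other stable components are $O(e^{-\rho'T})$ at time $T/2$. So is the unstable component, by variation of constants backward from time $T$. Therefore
\[
z_\varsigma(T/2)-p=e^{T\mathsf D/2}\mathbf a+o(e^{-\rho T/2}).
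\]

Let $m(t)=\langle\psi(t-T),z_\varsigma(t)-\Gamma(t-T)\rangle$. Since $|\Gamma(-T/2)-p|=O(e^{-2\rho T})$, the expansion \eqref{bb} gives
\[
m(T/2)=\langle\mathbf b,e^{T\mathsf D}\mathbf a\rangle+o(e^{-\rho T}).
\]
The linear terms cancel in $\dot m$, so $|\dot m(t)|\le Ce^{-\rho(T-t)}e^{-2\rho't}$. The integral of this bound over $[T/2,T]$ is $o(e^{-\rho T})$. Finally, $\psi(0)$ is a unit normal to $W^s(p')$, so $d(\varsigma)=\pm m(T)+O(e^{-2\rho'T})$.

The pairing between the leading planes of $\mathsf D^T$ and $\mathsf D$ is nondegenerate, and $e^{T\mathsf D}\mathbf a$ rotates through all directions of its plane. Hence $\langle\mathbf b,e^{T\mathsf D}\mathbf a\rangle$ is a nonzero multiple of $e^{-\rho T}\cos(\varpi T+\varphi_0)$.
\end{proof}

\end{document}
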